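\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Irr}{Irr}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\title[Spectra of plane curves via intersection numbers]{Spectra of plane curves via intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodzik and N\'emethi expressed the Hodge spectrum at infinity of a polynomial in two variables through the Seifert form of its regular link at infinity, and obtained three semicontinuity theorems from link theory. We give short proofs of all four results. The first follows from the Hodge index theorem on a blow-up of the plane and from Riemann's bilinear relations. The other three hold because restricting a hermitian form cannot increase its indices of inertia. We need no splice diagrams, no computation of spectral pairs and no Murasugi type inequality, and one of the semicontinuity theorems loses its error term.
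\end{abstract}

\maketitle

\section{Introduction}

The spectrum of an isolated hypersurface singularity records how the eigenvalues of the monodromy are distributed along the Hodge filtration of the vanishing cohomology \cite{St1}. It owes much of its usefulness to semicontinuity. By the work of Varchenko \cite{Va} and Steenbrink \cite{St2} on a conjecture of Arnold, the number of spectral numbers in an interval $(x,x+1]$ cannot grow under deformation. A polynomial has, in the same way, a spectrum at infinity, whose semicontinuity was proved by N\'emethi and Sabbah \cite{NS} under a tameness hypothesis.

For a plane curve singularity the spectrum is determined by the real Seifert form of the link \cite{Ne}, and it can be read off from the Tristram--Levine signatures \cite{BN1}. In \cite{BN2} Borodzik and N\'emethi carried this over to an arbitrary polynomial $F\colon\CC^2\to\CC$ with connected generic fiber. Let $L$ be its regular link at infinity, and let $n_1',\dots,n_\nu'$ be the lengths of the cycles in which the monodromy at infinity permutes the components of $L$. Their main theorem compares the Hodge spectrum at infinity with the spectrum of the link:
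\[
Sp_\infty(F)=Sp(L)+\sum_{i=1}^{\nu}\sum_{k=1}^{n_i'-1}\Big(\frac{k}{n_i'}\Big).
\]
They then proved semicontinuity of the mod 2 spectrum in three settings: for a deformation of a germ, for a family of polynomials, and for the singular points of one fiber of a polynomial.

The proof of the formula in \cite{BN2} passes through the fundamental multilink of $F$. It relies on Dimca's results on the monodromy at infinity \cite{Di}, on Br\'elivet's computation of the spectral pairs \cite{Br}, and on a long induction over splice diagrams, which shows that a linking matrix is semidefinite. The inequalities come from the Morse theory of plane curves \cite{Bo}. Borodzik, N\'emethi and Ranicki \cite{BNR} later extended the inequalities to all dimensions, with a tameness assumption in the polynomial case. Their argument uses a cobordism of links and a Murasugi--Kawauchi inequality.

Our goal is to \emph{obtain all these results of \cite{BN2} by computing the Seifert form $S$ as an intersection number of $2$--chains}. There are three steps.
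\begin{itemize}
\item A cycle $a$ fixed by the monodromy can be capped off in a compactification of $\CC^2$. Then $S(a,a)$ becomes the self-intersection of a class orthogonal to the fiber, and the Hodge index theorem shows that it is negative. This replaces the induction, and it also excludes Jordan blocks for the eigenvalue $1$.
\item For every other eigenvalue, a linear homotopy joins the Tristram--Levine form to a multiple of the intersection form of the compactified fiber. Its signature is therefore given by Riemann's bilinear relations.
\item In each of the three semicontinuity problems, one Seifert form is a restriction of the other. Hence \emph{semicontinuity is just the monotonicity of the indices of inertia}. In the third setting this gives a sharper inequality than the one in \cite{BN2}.
\end{itemize}

Several ingredients are borrowed. The description of $S$ by chains lying over a large disc is due to Neumann and Rudolph \cite{NR} and to Neumann and Norbury \cite{NN}. So is the fact that $S$ contains the local Seifert forms as blocks: our Corollary~\ref{cor:block} is, for polynomials, part of \cite[Theorem~3.2]{NN}. The vector field in Lemma~\ref{lem:seifert} goes back to Milnor \cite{Mi}; for its use at infinity see \cite{NZ,BNR}. The index argument is a familiar proof of Zariski's lemma on fibered surfaces. The idea of relating the Seifert form to Hodge numbers through the polarization is N\'emethi's \cite{Ne}; see also \cite{BH}. Finally, comparing the inertia of a Milnor lattice with that of a sublattice is a classical test for adjacency. We prove everything that we need about the Seifert form at infinity.

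Section~\ref{s:def} recalls the two notions of spectrum and states the general facts that we quote about them. The main theorem is proved in Section~\ref{s:inf}, and the semicontinuity theorems in Section~\ref{s:semi}.

Spectra are finite multisets, written additively, and $|\cdot|$ counts elements with multiplicity. A subscript $\lambda$ denotes a generalized eigenspace. Statement numbers in \cite{BN1,BN2,NN} refer to the arXiv versions.

\section{Spectra of links and of families of curves}\label{s:def}

In \ref{ss:link} we describe the spectrum of a link in terms of signatures, and in \ref{ss:mhs} we fix our conventions for the Hodge spectrum. Nothing in this section is specific to polynomials.

\subsection{The spectrum of a link}\label{ss:link}
Let $L\subset S^3$ be an oriented link. Let $S(a,b)=\lk(a,b^+)$ be the Seifert form of a connected Seifert surface, extended bilinearly to complex homology. For $x\in(0,1)$ and $\zeta=e^{2\pi ix}$ consider the hermitian form
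\[
q_x(a,b)=(1-\zeta)\,S(\bar b,a)+(1-\bar\zeta)\,S(a,\bar b).
\]
Denote its positive index, negative index and nullity by $\kappa_+(x)$, $\kappa_-(x)$ and $\kappa_0(x)$. Thus $\kappa_+-\kappa_-$ is the Tristram--Levine signature. For $x\in[0,1]$ put
\[
I_x^-=(x,x+1),\qquad I_x^+=(0,2]\setminus[x,x+1].
\]

In all our cases the left and right kernels of $S$ will coincide. Their dimension is the \emph{irregularity} $\Irr(L)$. On the quotient by this kernel $S$ is non-degenerate, and the characteristic polynomial $\Delta$ of $(S^T)^{-1}S$ on the quotient is the first non-zero Alexander polynomial of $L$. Assume that its roots lie on the unit circle. The \emph{spectrum} $Sp(L)\subset(0,2]$, called the HVS--spectrum in \cite{BN2}, then has the following properties \cite[\S\S2.3, 4.1, 4.4]{BN1}.
\begin{itemize}
\item[(S1)] The numbers $e^{2\pi i\alpha}$, $\alpha\in Sp(L)$, are the roots of $\Delta$, with multiplicities.
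\item[(S2)] For all but finitely many $x\in(0,1)$ one has $\kappa_\pm(x)=|Sp(L)\cap I_x^\pm|$ and $\kappa_0(x)=\Irr(L)$.
\end{itemize}
These properties determine $Sp(L)$, so they may be taken as its definition. Indeed, let $s(\alpha)$ be the multiplicity of $\alpha$. Then (S1) gives $s(\beta)+s(\beta+1)$ for $\beta\in(0,1]$. The jump of $\kappa_-$ at $\beta\in(0,1)$ is $s(\beta+1)-s(\beta)$. One value of $\kappa_-$ then gives $s(1)$.

\subsection{The limit mixed Hodge structure}\label{ss:mhs}
Consider an algebraic family of smooth connected projective curves $\ol Y_w$, for $|w|\ge\rho$. Let $P_w\subset\ol Y_w$ be non-empty finite sets forming an unramified covering of the base, and put $Y_w=\ol Y_w\setminus P_w$. We drop the index when $w=\rho$.

Let $T=T_se^N$ be the Jordan decomposition of the counterclockwise parallel transport on $H^1(Y;\CC)$ along $|w|=\rho$. The Hodge filtration of the limit mixed Hodge structure at $w=\infty$ has a single non-trivial step, which we denote by $\cF$. We use the following standard facts \cite{Sch,St1,SZ}.
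\begin{itemize}
\item[(H1)] The eigenvalues of $T$ are roots of unity, and $T_s$ preserves $\cF$.
\item[(H2)] $H^1(\ol Y)\subset H^1(Y)$ is a mixed Hodge substructure. The quotient, which is given by the residues at $P$, is of type $(1,1)$.
\item[(H3)] Put $g(a,b)=i\int_{\ol Y}a\wedge\bar b$ on $H^1(\ol Y)$. For a suitable $\tau\in\CC$, the form $g$ is positive definite on $e^{\tau N}(\cF\cap H^1(\ol Y))$ and negative definite on its orthogonal complement.
\end{itemize}
Here (H3) is the nilpotent orbit theorem \cite[(4.9)]{Sch} in weight one, that is, the limit form of Riemann's bilinear relations.

Let $\beta\in(0,1]$ and $\lambda=e^{-2\pi i\beta}$. The \emph{Hodge spectrum} $Sp(Y)$ contains $\beta$ with multiplicity $\dim(\cF\cap H^1(Y)_\lambda)$. It contains $\beta+1$ with multiplicity equal to the codimension of this subspace in $H^1(Y)_\lambda$. This is the normalization in which $u^2+v^3=w$ has spectrum $\{\frac56,\frac76\}$. We define $Sp(\ol Y)$ in the same way from $H^1(\ol Y)$.

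The operator $T_s$ preserves $g$ and commutes with $N$. So both subspaces in (H3) split along the eigenspaces of $T_s$, and we obtain:
\begin{equation}\label{eq:riemann}
\begin{gathered}
\text{on $H^1(\ol Y)_\lambda$ the positive and negative indices of $g$ are}\\
\text{the multiplicities of $\beta$ and of $\beta+1$ in $Sp(\ol Y)$, respectively.}
\end{gathered}
\end{equation}

\section{The Seifert form and the spectrum at infinity}\label{s:inf}

In this section we prove the formula stated in the introduction. As in \cite{BN2}, all polynomials are assumed to have connected generic fiber.

\subsection{The compactification}\label{ss:setup}
Blow up points of $\PP^2$ at infinity until $F$ extends to a morphism $\ol F\colon X\to\PP^1$. The curve $Z=X\setminus\CC^2$ is a tree of smooth rational curves, and their classes form a basis of $H_2(X)$. Let $Z_1,\dots,Z_\nu$ be the components on which $\ol F$ is not constant.

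Outside a finite set $\Sigma\subset\CC$ the fibers of $\ol F$ over $\CC$ are smooth and transverse to $Z$, so $F$ is a locally trivial fibration over $\CC\setminus\Sigma$. Take $\rho$ large, in particular so that $\Sigma\subset\{|w|<\rho\}$, and set
\[
Y=F^{-1}(\rho),\qquad \ol Y=\ol F^{-1}(\rho),\qquad P_i=\ol Y\cap Z_i,\qquad U=H_1(Y;\CC).
\]
Let $h\colon U\to U$ be the counterclockwise monodromy along $|w|=\rho$. The \emph{spectrum at infinity} is $Sp_\infty(F)=Sp(Y)$. The \emph{regular link at infinity} is $L=Y\cap\partial\BB$, where $\BB$ is a large ball centered at the origin. Its components correspond to the points of $P=\bigcup P_i$.

The fiber $\ol F^{-1}(\infty)$ is connected, because the generic fiber is, and it lies in the tree $Z$. Hence it meets each $Z_i$ in exactly one point. So $\ol F|_{Z_i}$ is totally ramified over $\infty$, and the monodromy permutes the $n_i':=|P_i|$ points of $P_i$ cyclically. Thus the $n_i'$ are the cycle lengths from the introduction, which are the integers so denoted in \cite[\S3.1]{BN2}.

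For $p\in P$ let $\delta_p\subset\ol Y$ be a small disc around $p$. The loops $\partial\delta_p$ span a subspace $K\subset U$, with the single relation $\sum_p\partial\delta_p=0$. This subspace is the radical of the intersection form $a\cdot b$, and $U/K=H_1(\ol Y;\CC)$. The operator $h$ has finite order on $K$. Its eigenvalues there are
\begin{equation}\label{eq:K}
1\ \ (\nu-1\text{ times})\qquad\text{and}\qquad e^{2\pi ik/n_i'}\ \ (1\le i\le\nu,\ 0<k<n_i').
\end{equation}

\subsection{The Seifert form as an intersection number}\label{ss:seifert}
The tube $W=\{|F|\le\rho\}$ is a deformation retract of $\CC^2$. So disjoint $1$--cycles $a,b$ in $\partial W$ bound $2$--chains $A,B$ in $W$, and $\lk(a,b):=A\cdot B$ is well defined and symmetric. We always take such chains to lie in the interior of the tube, apart from their boundaries.

For a cycle $a$ in $Y$, let $a_\theta$ be its transport along the circle to $F^{-1}(\rho e^{i\theta})$. Write $a^+=a_\varepsilon$ for a small $\varepsilon>0$. We define a bilinear form on $U$ by
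\[
S(a,b)=\lk(a,b_\theta),\qquad 0<\theta<2\pi.
\]
It does not depend on $\theta$.

\begin{lemma}\label{lem:seifert}
For large $\rho$, the form $S$ is a Seifert form of $L$. Moreover,
\begin{equation}\label{eq:S}
S(b,a)=S(ha,b),\qquad a\cdot b=S((h-1)a,b).
\end{equation}
\end{lemma}

\begin{proof}
Let $M\subset\CC^2$ be the semialgebraic set of points at which no tangent vector increases both $|F|^2$ and $|z|^2$. We claim that $|F|$ is bounded on $M$. If not, curve selection gives a semialgebraic arc in $M$ along which $|F|^2\to\infty$, and hence $|z|^2\to\infty$. Both functions eventually have positive derivative along the arc, which contradicts the definition of $M$.

For large $\rho$, a partition of unity therefore gives a vector field on $\{|F|\ge\rho\}$ that increases both functions. Its trajectories carry $\partial W\cap\BB$ into $\partial\BB$ by an orientation preserving embedding which fixes $L$. The image of $Y\cap\BB$ is a Seifert surface of $L$. Under this flow, disjoint cycles sweep out disjoint cylinders outside the interior of $W$. Attaching these cylinders to $A$ and $B$, which we may assume to lie in $\BB$, creates no new intersections. So linking numbers are preserved, and the first claim follows.

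Rotating both cycles through the angle $\pi$ gives
\[
S(b,a)=\lk(b,a_\pi)=\lk(b_\pi,a_{2\pi})=S(ha,b).
\]
Finally, $\partial W$ is locally oriented as $S^1\times Y$. Hence
\[
S(a,b)-S(b,a)=\lk(a,b_\varepsilon-b_{-\varepsilon})=a\cdot([-\varepsilon,\varepsilon]\times b)=-a\cdot b.
\]
Together with the first identity of \eqref{eq:S}, this gives the second.
\end{proof}

\subsection{The eigenvalue one}\label{ss:one}
Note that $S$ is symmetric on $K$, since $S(b,a)-S(a,b)=a\cdot b$.

\begin{proposition}\label{prop:one}
The generalized eigenspace $U_1$ is contained in $K$, and $S$ is negative definite on its real part.
\end{proposition}

\begin{proof}
Let $a$ be a real class with $ha=a$. By \eqref{eq:S} we have $a\in K$. Averaging over the monodromy, we can write $a=\sum_ic_i\sum_{p\in P_i}\partial\delta_p$ with $c_i\in\RR$. Choose a chain $A$ in $W$ with $\partial A=a$, and close it up to a cycle in $X$:
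\[
\widehat A=A-\sum_ic_i\sum_{p\in P_i}\delta_p .
\]
Construct $\widehat A^+$ in the same way from $a^+$, using discs in $\ol F^{-1}(\rho e^{i\varepsilon})$. The discs contribute no intersections, so $\widehat A\cdot\widehat A^+=S(a,a)$. Both cycles have intersection number $-c_in_i'$ with $Z_i$, and $0$ with the other components of $Z$. They are therefore homologous, and $S(a,a)=[\widehat A]^2$.

Let $\Phi\ne0$ be the class of a fiber of $\ol F$. Then $\Phi^2=0$. Also $[\widehat A]\cdot\Phi=0$, because $\widehat A$ misses $\ol F^{-1}(2\rho)$. As $X$ is a blow-up of $\PP^2$, its intersection form has exactly one positive square. So this form is negative semidefinite on $\Phi^\perp$, with kernel $\RR\Phi$. Thus $S(a,a)\le0$, and equality forces $[\widehat A]\in\RR\Phi$. Since $\Phi\cdot Z_i=n_i'$, in that case all the $c_i$ are equal, and $a=0$.

It remains to show that $U_1=\ker(h-1)$. Suppose that the class $a$ above has the form $(h-1)b$. Then $S(a,a)=b\cdot a=0$ by \eqref{eq:S}, so $a=0$.
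\end{proof}

\subsection{The comparison of the two spectra}\label{ss:main}
We now prove the main theorem, which is \cite[Theorem~3.5.1]{BN2}.

\begin{theorem}\label{thm:main}
Let $F\colon\CC^2\to\CC$ be a polynomial with connected generic fiber, and let $L$ be its regular link at infinity. Then $\Irr(L)=\sum_i(n_i'-1)$, and
\[
Sp_\infty(F)=Sp(L)+\sum_{i=1}^{\nu}\sum_{k=1}^{n_i'-1}\Big(\frac{k}{n_i'}\Big).
\]
\end{theorem}

\begin{proof}
Put $\Lambda=Sp(\ol Y)+(\nu-1)\cdot(1)$. By (H2) and \eqref{eq:K},
\[
Sp_\infty(F)=\Lambda+\sum_{i,k}\Big(\frac{k}{n_i'}\Big).
\]
So it suffices to check that $\Lambda$ satisfies (S1) and (S2). We identify $H_1(\ol Y;\CC)$ with $H^1(\ol Y;\CC)$ by Poincar\'e duality. Then $h$ becomes $T$, and $g(a,b)=i\,a\cdot\bar b$.

By \eqref{eq:S}, $h$ preserves $S$. Its eigenvalues have modulus one, so the spaces $U_\lambda$ are mutually orthogonal for $S(a,\bar b)$ and for $q_x$. For $a\in U_\lambda$ with $\lambda\ne1$ we have $S(a,b)=((h-1)^{-1}a)\cdot b$. This and Proposition~\ref{prop:one} show that both kernels of $S$ equal $R=\bigoplus_{\lambda\ne1}K_\lambda$. They also show that
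\[
U/R=U_1\oplus H_1(\ol Y;\CC),\qquad \dim U_1=\nu-1,
\]
and that $1$ is not an eigenvalue on $H_1(\ol Y;\CC)$. By \eqref{eq:K} we get $\Irr(L)=\sum_i(n_i'-1)$.

The first identity of \eqref{eq:S} says that $h=(S^T)^{-1}S$ on $U/R$. The eigenvalues of this operator are the numbers $e^{-2\pi i\alpha}$, $\alpha\in\Lambda$. Since the operator is real, (S1) follows.

We check (S2) on each generalized eigenspace of $U/R$. On $U_1$ the form $q_x(a,b)=|1-\zeta|^2S(a,\bar b)$ is negative definite. This matches the $\nu-1$ copies of $1\in I_x^-$.

Now let $\lambda=e^{-2\pi i\beta}$ with $0<\beta<1$, and let $x\ne\beta$. By \eqref{eq:S}, on $H_1(\ol Y;\CC)_\lambda$ we have
\[
q_x(a,b)=g(\varphi(h)a,b),\qquad\text{where}\quad \varphi(\xi)=\frac{(1-\zeta)\xi+1-\bar\zeta}{i(\xi-1)}.
\]
The only eigenvalue of $\varphi(h)$ on this space is the non-zero real number
\[
\varphi(\lambda)=\frac{2\sin(\pi x)\,\sin(\pi(x-\beta))}{\sin(\pi\beta)} .
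\]
Hence the hermitian forms $s\,q_x+(1-s)\varphi(\lambda)\,g$, $0\le s\le1$, are all non-degenerate. So $q_x$ has the same indices as $(x-\beta)\,g$.

Now apply \eqref{eq:riemann}. If $x<\beta$, the negative index of $q_x$ is the multiplicity of $\beta$ in $\Lambda$, and $\beta\in I_x^-$. If $x>\beta$, it is the multiplicity of $\beta+1$, and $\beta+1\in I_x^-$. In either case the positive index is the multiplicity of the other number, which lies in $I_x^+$. Summing over $\lambda$ gives (S2).
\end{proof}

\subsection{An example}
Let $F(u,v)=u+u^2v^2$. For $w\ne0$ the function $uv$ identifies $F^{-1}(w)$ with $\CC\setminus\{\pm\sqrt w\}$. The monodromy exchanges two of the three punctures, so $\nu=2$ and $(n_1',n_2')=(2,1)$. The genus is zero. Hence $Sp(L)=\{1\}$, $\Irr(L)=1$ and $Sp_\infty(F)=\{\frac12,1\}$.

\section{Semicontinuity}\label{s:semi}

After a common preparation in \ref{ss:restrict}, we treat in turn deformations of germs, families of polynomials, and the singular points of a fiber.

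For a germ $f$ with an isolated singularity, take a Milnor ball $\BB$ and a small disc $D$ around the critical value. The construction of \ref{ss:seifert}, applied to $W=\BB\cap f^{-1}(D)$, gives the Seifert form of the link of $f$ (see \cite[\S5]{Mi} and \cite[\S2.3]{AGV}). The spectrum of this link equals the Hodge spectrum of $f$ \cite[(6.5)]{Ne}. As in \cite{BN2}, this equality serves only to read the results in Hodge theoretic terms. None of our proofs depends on it.

\subsection{Restricting the Seifert form}\label{ss:restrict}
Let $G$ be a polynomial, or a small deformation of a germ restricted to a Milnor ball. Let $D$ be the disc over which its Seifert form $S$ is defined as in \ref{ss:seifert}, and let $w_0\in\partial D$ be the base point. The map $G$ is a locally trivial fibration over $D$ minus a finite set $\Sigma$ of interior points.

\begin{lemma}\label{lem:transport}
Let $D'$ be a closed disc in the interior of $D$ with $\partial D'\cap\Sigma=\emptyset$, and let $w\in\partial D'$. There is an isomorphism $\iota\colon H_1(G^{-1}(w))\to H_1(G^{-1}(w_0))$ with the following property. If $a$ and $b^+$ bound chains $A$ and $B$ in $G^{-1}(D')$, then $S(\iota a,\iota b)=A\cdot B$. Here $b^+$ is the push-off of $b$ along $\partial D'$.
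\end{lemma}

\begin{proof}
Join $w$ to $w_0$ by an embedded arc which crosses the annulus between the two circles and misses $\Sigma$. Let $\iota$ be the transport along it. Transport $a$ along this arc, and $b^+$ along a parallel one. Adding the two resulting cylinders to $A$ and $B$ gives chains which compute $S(\iota a,\iota b)$. The cylinders lie over disjoint arcs outside the interior of $D'$, so they add no intersections.
\end{proof}

\begin{corollary}\label{cor:block}
Let $S_1,\dots,S_k$ be the Seifert forms of distinct isolated singular points of one fiber of $G$ over $D$. Then $S_1\oplus\dots\oplus S_k$ is the pull-back of $S$ by a linear map.
\end{corollary}

\begin{proof}
Take disjoint Milnor balls at these points, and a small disc $D'$ around the critical value. The cycles of each local Milnor fiber, and their push-offs, bound chains over $D'$ inside the corresponding ball. Two chains in the same ball compute $S_j$, and chains in different balls are disjoint. Now apply Lemma~\ref{lem:transport}.
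\end{proof}

The next lemma turns such a statement into an inequality between spectra.

\begin{lemma}\label{lem:mono}
Let $L,L_1,\dots,L_k$ be links as in \ref{ss:link}. Suppose that the direct sum of Seifert forms of the $L_j$ is the pull-back of a Seifert form of $L$ by a linear map. Let $x\in[0,1]$ with $x,x+1\notin Sp(L)$. Then, for either sign,
\[
|Sp(L)\cap I_x^\pm|\ge\sum_j|Sp(L_j)\cap I_x^\pm|.
\]
If the map is injective, then also
\[
|Sp(L)\cap I_x^\pm|+\Irr(L)\ge\sum_j\big(|Sp(L_j)\cap I_x^\pm|+\Irr(L_j)\big).
\]
\end{lemma}

\begin{proof}
The index $\kappa_\pm$ is the largest dimension of a definite subspace of the given sign, so it cannot increase under a pull-back. Likewise $\kappa_\pm+\kappa_0$ is the largest dimension of a semidefinite subspace of that sign, so it cannot increase under an injective pull-back. By (S2), the inequalities hold with $x$ replaced by all but finitely many $y\in(0,1)$.

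Take such a $y$ close to $x$. The intersection of each spectrum with $I_y^\pm$ is then its intersection with $I_x^\pm$, possibly enlarged by copies of $x$ or $x+1$. So passing from $y$ to $x$ leaves the left hand sides unchanged, and does not increase the right hand sides.
\end{proof}

By (S1), the condition $x,x+1\notin Sp(L)$ holds whenever $e^{2\pi ix}$ is not a root of the polynomial $\Delta$ of $L$.

\subsection{Deformations of a germ}
Let $f_t$ be a smooth family of holomorphic functions near $0\in\CC^2$. Assume that $f_0^{-1}(0)$ has an isolated singularity at the origin, with Milnor ball $\BB$ and link $L_0$. For small $t$, let $L_1,\dots,L_k$ be the links of the singular points of $f_t^{-1}(0)\cap\BB$. The following is \cite[Proposition~4.1.1]{BN2}.

\begin{theorem}
If $x\in[0,1]$ and $x,x+1\notin Sp(L_0)$, then
\[
|Sp(L_0)\cap I_x^\pm|\ge\sum_{j=1}^k|Sp(L_j)\cap I_x^\pm|.
\]
\end{theorem}

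\begin{proof}
Fix the small disc $D$ for $f_0$. For small $t$, the fibers of $f_t$ over $D$ are transverse to $\partial\BB$, and those over $\partial D$ are smooth. So the tube $\BB\cap f_t^{-1}(D)$, together with its fibration over $\partial D$, is isotopic to the tube of $f_0$. Its Seifert form is therefore that of $L_0$. Apply Corollary~\ref{cor:block} and Lemma~\ref{lem:mono}.
\end{proof}

\subsection{Families of polynomials}
Let $F_t$ be a smooth family of polynomials, with regular links at infinity $L_t$. The following is \cite[Theorem~4.2.1]{BN2}.

\begin{theorem}
If $t$ is small, $x\in[0,1]$ and $x,x+1\notin Sp_\infty(F_t)$, then
\[
|Sp_\infty(F_t)\cap I_x^\pm|+\Irr(L_t)\ge|Sp_\infty(F_0)\cap I_x^\pm|.
\]
\end{theorem}

\begin{proof}
Choose $\rho$, $Y$ and $W$ for $F_0$ as in Section~\ref{s:inf}. Take cycles $a_1,\dots,a_m$ forming a basis of $H_1(Y)$, and chains $A_k,A_k^+$ in $W$ bounded by $a_k,a_k^+$. Let $\BB$ be a ball containing all of them in its interior. After multiplying $F_t$ by a real constant close to $1$, we may assume that its set $\Sigma$ misses the circle $|w|=\rho$.

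The map $F_0$ is a submersion along $\partial W$. So for small $t$ the implicit function theorem gives an embedding $\phi\colon\BB\to\CC^2$, $C^1$--close to the inclusion, such that $F_t\circ\phi=F_0$ near $\BB\cap\partial W$. The chains $\phi(A_k)$ and $\phi(A_l^+)$ lie over $D'=\{|w|\le\rho\}$ with respect to $F_t$, and their intersection number is $A_k\cdot A_l^+$. By Lemma~\ref{lem:transport}, the map $a_k\mapsto\iota\phi(a_k)$ pulls the Seifert form of $L_t$ back to that of $L_0$.

This map is injective. Indeed, $Y$ is a smooth affine curve, so there are polynomial $1$--forms $\omega_1,\dots,\omega_m$ on $\CC^2$ with $\det(\int_{a_k}\omega_l)\ne0$. For small $t$ the determinant remains non-zero when $a_k$ is replaced by $\phi(a_k)$. The $\omega_l$ are closed on the curve $F_t^{-1}(\rho)$, so the cycles $\phi(a_k)$ are independent in its homology.

By Theorem~\ref{thm:main}, $Sp_\infty(F_t)$ is obtained from $Sp(L_t)$ by adding $\Irr(L_t)$ numbers, and the same holds for $t=0$. Lemma~\ref{lem:mono} now gives
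\begin{align*}
|Sp_\infty(F_t)\cap I_x^\pm|+\Irr(L_t)&\ge|Sp(L_t)\cap I_x^\pm|+\Irr(L_t)\\
&\ge|Sp(L_0)\cap I_x^\pm|+\Irr(L_0)\ge|Sp_\infty(F_0)\cap I_x^\pm|.\qedhere
\end{align*}
\end{proof}

\subsection{The singular points of a fiber}
Let $F$ be a polynomial with connected generic fiber and regular link at infinity $L$. Let $C$ be a reduced fiber of $F$, which need not be regular at infinity, and let $L_1,\dots,L_k$ be the links of its singular points. This includes every irreducible plane curve $C$ with its reduced equation $F$.

\begin{theorem}
If $x\in[0,1]$ and $x,x+1\notin Sp(L)$, then
\[
|Sp_\infty(F)\cap I_x^\pm|\ge|Sp(L)\cap I_x^\pm|\ge\sum_{j=1}^k|Sp(L_j)\cap I_x^\pm|.
\]
\end{theorem}

\begin{proof}
The first inequality follows from Theorem~\ref{thm:main}. The second follows from Corollary~\ref{cor:block} and Lemma~\ref{lem:mono}.
\end{proof}

This implies \cite[Theorem~4.3.1]{BN2}, where $\Irr(L)$ is added to each of the two upper bounds for $\sum_j|Sp(L_j)\cap I_x^\pm|$.

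\begin{thebibliography}{BNR}

\bibitem[AGV]{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, Boston, 1988.

\bibitem[BH]{BH} S.~Balnojan and C.~Hertling, \emph{Real Seifert forms and polarizing forms of Steenbrink mixed Hodge structures}, arXiv:1712.00383.

\bibitem[Bo]{Bo} M.~Borodzik, \emph{Morse theory for plane algebraic curves}, J. Topol. \textbf{5} (2012), 341--365.

\bibitem[BN1]{BN1} M.~Borodzik and A.~N\'emethi, \emph{Hodge-type structures as link invariants}, Ann. Inst. Fourier \textbf{63} (2013), 269--301; arXiv:1005.2084.

\bibitem[BN2]{BN2} M.~Borodzik and A.~N\'emethi, \emph{Spectrum of plane curves via knot theory}, J. London Math. Soc. \textbf{86} (2012), 87--110; arXiv:1101.5471.

\bibitem[BNR]{BNR} M.~Borodzik, A.~N\'emethi and A.~Ranicki, \emph{On the semicontinuity of the mod 2 spectrum of hypersurface singularities}, J. Algebraic Geom. \textbf{24} (2015), 379--398.

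\bibitem[Br]{Br} T.~Br\'elivet, \emph{Sur les paires spectrales de polyn\^omes \`a deux variables}, S\'emin. Congr. \textbf{10} (2005), 39--59.

\bibitem[Di]{Di} A.~Dimca, \emph{Monodromy at infinity for polynomials in two variables}, J. Algebraic Geom. \textbf{7} (1998), 771--779.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem[Ne]{Ne} A.~N\'emethi, \emph{The real Seifert form and the spectral pairs of isolated hypersurface singularities}, Compositio Math. \textbf{98} (1995), 23--41.

\bibitem[NS]{NS} A.~N\'emethi and C.~Sabbah, \emph{Semicontinuity of the spectrum at infinity}, Abh. Math. Sem. Univ. Hamburg \textbf{69} (1999), 25--35.

\bibitem[NZ]{NZ} A.~N\'emethi and A.~Zaharia, \emph{Milnor fibration at infinity}, Indag. Math. \textbf{3} (1992), 323--335.

\bibitem[NN]{NN} W.~Neumann and P.~Norbury, \emph{Unfolding polynomial maps at infinity}, Math. Ann. \textbf{318} (2000), 149--180; arXiv:math/9910054.

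\bibitem[NR]{NR} W.~Neumann and L.~Rudolph, \emph{Unfoldings in knot theory}, Math. Ann. \textbf{278} (1987), 409--439; corrigendum, \textbf{282} (1988), 349--351.

\bibitem[Sch]{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[St1]{St1} J.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem[St2]{St2} J.~Steenbrink, \emph{Semicontinuity of the singularity spectrum}, Invent. Math. \textbf{79} (1985), 557--565.

\bibitem[SZ]{SZ} J.~Steenbrink and S.~Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. \textbf{80} (1985), 489--542.

\bibitem[Va]{Va} A.~N.~Varchenko, \emph{On semicontinuity of the spectrum and an upper estimate for the number of singular points of a projective hypersurface}, Soviet Math. Dokl. \textbf{27} (1983), 735--739.

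\end{thebibliography}

\end{document}
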